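\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Representability of Simplicial Complexes\\ with Small Missing Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
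\maketitle

\begin{abstract}
The \emph{representability} $\rep(X)$ of a simplicial complex $X$ is the least $D$ such that $X$ is the nerve of a family of convex sets in $\R^D$. A \emph{missing face} of $X$ is a minimal set of vertices that is not a face. Roberts' theorem on boxicity implies that $\rep(X)\le\lfloor n/2\rfloor$ if $X$ has $n$ vertices and all its missing faces are edges. Lew conjectured that $\rep(X)\le\lfloor dn/(d+1)\rfloor$ whenever all missing faces have dimension at most $d$, with $dn/(d+1)$ attained only by joins of boundaries of $d$-simplices.

We disprove this conjecture for every $d\ge2$. The inequality fails for $d=3$, already on nine vertices, and for every $d\ge5$. For $d=2$ and $d=4$ we refute the inequality and its equality case taken together.

We also show that the conjectured saving of $n/(d+1)$ dimensions has the wrong order of magnitude. For large $d$ there are arbitrarily large complexes, with missing faces of dimension at most $d$, whose representability is at least $n-O\bigl(n\ln\ln d/(d\ln^2d)\bigr)$.
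\end{abstract}

\section{Introduction}

We consider only finite simplicial complexes. The \emph{nerve} of a family of sets $\{C_v\}_{v\in V}$ is the complex on $V$ whose faces are the empty set and the sets $\sigma$ with $\bigcap_{v\in\sigma}C_v\neq\emptyset$.

\begin{definition}
A complex $X$ is \emph{$D$-representable} if it is the nerve of a family of convex sets in $\R^D$. The least such $D$ is the \emph{representability} of $X$, written $\rep(X)$.
\end{definition}

Representable complexes are the combinatorial objects behind Helly-type theorems; see the survey \cite{TancerSurvey}. Every complex on $n$ vertices is $(n-1)$-representable, and the boundary of a simplex needs that many dimensions. This example has one very large missing face, where a \emph{missing face} is an inclusion-minimal non-face. Write $h(X)$ for the largest dimension of a missing face of $X$. Thus $h(X)\le d$ means that every missing face has at most $d+1$ vertices.

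The complexes with $h(X)\le1$ are the clique complexes of graphs, and they need far fewer dimensions. Roberts \cite{Roberts} proved that a graph on $n$ vertices is the intersection graph of axis-parallel boxes in $\R^{\lfloor n/2\rfloor}$. Pairwise intersecting boxes have a common point, so the nerve of these boxes is the clique complex. This gives the following bound.

\begin{theorem}[\cite{Roberts}, see also \cite{Lew}]\label{thm:roberts}
If $X$ has $n$ vertices and $h(X)\le1$, then $\rep(X)\le\lfloor n/2\rfloor$.
\end{theorem}

Lew \cite{Lew} extended the notion of boxicity to simplicial complexes and proposed a generalisation of Theorem~\ref{thm:roberts}.

\begin{conjecture}[\cite{Lew}]\label{conj}
Let $X$ be a complex on $n$ vertices with $h(X)\le d$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rep(X)\le\lfloor dn/(d+1)\rfloor$;
\item $\rep(X)=dn/(d+1)$ if and only if the missing faces of $X$ are $n/(d+1)$ pairwise disjoint sets of size $d+1$.
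\end{enumerate}
\end{conjecture}

The evidence for the conjecture comes from two parameters that bound $\rep(X)$ from below \cite{Wegner}. Inequality (a) holds for the Leray number \cite{Adamaszek} and for the collapsibility number \cite{KimLew}. Representability can exceed these parameters, as Wegner \cite{Wegner}, Matou\v sek and Tancer \cite{MT}, and Tancer \cite{Tancer} showed by means of non-embeddable complexes. Their examples, however, have many vertices compared with their representability. To our knowledge, no complex with $h(X)\le d$ and $\rep(X)>dn/(d+1)$ was known.

\subsection{Our Results}

\subsubsection{Counterexamples for every $d\ge2$}

Note that $n-2>dn/(d+1)$ if $n>2(d+1)$, and that the two sides are equal if $n=2(d+1)$.

\begin{theorem}\label{thm:small}
Conjecture~\ref{conj} is false for every $d\ge2$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=3$ or $d\ge5$, there is a complex $X$ on $n>2(d+1)$ vertices with $h(X)\le d$ and $\rep(X)\ge n-2$. For $d=3$ one can take $n=9$.
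\item If $d\in\{2,4\}$, there is a complex $X$ on $n=2(d+1)$ vertices, with more than two missing faces, such that $h(X)\le d$ and $\rep(X)\ge n-2$.
\end{enumerate}
\end{theorem}

The complexes in (i) violate (a). Each complex in (ii) violates (b) if its representability is $n-2$, and violates (a) otherwise.

\subsubsection{The order of magnitude of the saving}

One might hope to repair the conjecture by replacing the saving $n/(d+1)$ with a smaller constant multiple of $n/d$. Our second result rules this out.

\begin{theorem}\label{thm:large}
There is a constant $c>0$ such that, for every sufficiently large $d$, there is a complex $X$ with $h(X)\le d$ on
\[
 n\ \ge\ c\,\frac{d\,\ln^2 d}{\ln\ln d}
\]
vertices that satisfies $\rep(X)\ge n-2$.
\end{theorem}

The failure persists when the number of vertices tends to infinity. Let $R_d(N)$ be the largest representability of a complex with at most $N$ vertices and $h(X)\le d$.

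\begin{corollary}\label{cor:asymptotic}
Put $\rho_d=\liminf_{N\to\infty}R_d(N)/N$. Then $\rho_d>d/(d+1)$ for $d=3$ and for every $d\ge5$. Moreover $\rho_3\ge7/9$, and
\[
 \rho_d\ \ge\ 1-O\!\left(\frac{\ln\ln d}{d\,\ln^2d}\right)\qquad\text{as }d\to\infty .
\]
\end{corollary}

We do not decide whether inequality (a), on its own, holds for $d=2$ or $d=4$. Nor do we prove an upper bound matching Corollary~\ref{cor:asymptotic}.

\medskip
\noindent\textit{Overview of the methods used:} Our starting point is the method by which Chandran, Ghosh and Sahoo \cite{CGS} bound the boxicity of comparability graphs from below. They pass from a representation to its nerve and exclude that nerve by the Van Kampen obstruction, which they apply to an iterated join. We follow the same plan, with one necessary change. They use the obstruction through Tancer's theorem \cite{Tancer}, which concerns barycentric subdivisions. A barycentric subdivision is a clique complex, so Theorem~\ref{thm:roberts} prevents it from being a counterexample. We use instead the part of the obstruction that is expressed by Steenrod squares, due to Thom \cite{Thom} and related to Van Kampen's classes by Wu \cite{Wu}. It depends only on the homotopy type of the nerve, so no subdivision is needed.

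This reduces the problem to finding a complex with very large facets and a non-zero cup square. For Theorem~\ref{thm:small} we take the known vertex-minimal triangulations of manifolds like projective planes. For Theorem~\ref{thm:large} we build a simplicial model of a Thom space in which every facet contains all but two vertices of a distinguished set. We then replace each distinguished vertex by many copies. To keep the base of the bundle small we borrow a block construction from Adiprasito, Avvakumov and Karasev \cite{AAK}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects definitions and the standard results that we use. Section~\ref{sec:tool} proves the obstruction to representability, and Section~\ref{sec:ops} describes two operations that preserve it. We prove Theorem~\ref{thm:small} in Section~\ref{sec:planes}. Theorem~\ref{thm:large} and Corollary~\ref{cor:asymptotic} are proved in Section~\ref{sec:thom}.

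\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions on Simplicial Complexes}

We write $\Delta^V$ for the full simplex on a finite set $V$, $\partial\Delta^V$ for its boundary, and $|X|$ for the geometric realisation of a complex $X$. The \emph{support} $\supp p$ of a point $p\in|X|$ is the set of vertices at which its barycentric coordinates are positive. A \emph{facet} is a maximal face.

The \emph{join} $X*X'$ of complexes on disjoint vertex sets has the faces $\sigma\cup\sigma'$ with $\sigma\in X$ and $\sigma'\in X'$. Its missing faces are those of $X$ together with those of $X'$.

\begin{definition}
The \emph{Alexander dual} of a complex $X\ne\Delta^V$ on $V$ is
\[
 X^\vee=\{\sigma\subseteq V: V\setminus\sigma\notin X\}.
\]
\end{definition}

\begin{observation}\label{obs:dual}
Let $Y=X^\vee$. Then $Y^\vee=X$, and the missing faces of $X$ are the complements of the facets of $Y$. Moreover, $|\partial\Delta^V|\setminus|X|$ is homotopy equivalent to $|Y|$.
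\end{observation}

\begin{proof}
The first two assertions follow from the definition. The space $|\partial\Delta^V|\setminus|X|$ deformation retracts onto the subcomplex of the barycentric subdivision of $\partial\Delta^V$ spanned by the non-faces of $X$. Taking complements of these non-faces identifies that subcomplex with the barycentric subdivision of $Y$.
\end{proof}

\subsection{Basics on Algebraic Topology}

All cohomology has coefficients in $\mathbb F_2$. We write $\Sigma$ for suspension and $\wedge$ for the smash product. The Steenrod squares $\Sq^i\colon\wt H^q\to\wt H^{q+i}$ are natural and commute with suspension. For a class $y$ of degree $q$, we have $\Sq^qy=y^2$ and $\Sq^iy=0$ for $i>q$; see \cite[Section~4.L]{Hatcher}. We use the following four results.

\begin{theorem}[Nerve theorem, see \cite{Bjorner}]\label{thm:nerve}
The union of a finite family of convex polytopes in $\R^D$ is homotopy equivalent to the nerve of the family.
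\end{theorem}

\begin{theorem}[Spanier--Whitehead duality \cite{SW}]\label{thm:sw}
Let $K\subset S^a$ and $K'\subset S^b$ be non-empty proper compact subpolyhedra that are homotopy equivalent. Then $\Sigma^{b+t}(S^a\setminus K)\simeq\Sigma^{a+t}(S^b\setminus K')$ for all large $t$.
\end{theorem}

\begin{theorem}[{\cite[Section~4.K]{Hatcher}}]\label{thm:local}
Let $f\colon P\to Q$ be continuous, and let $\{P_i\}$ and $\{Q_i\}$ be open covers of $P$ and $Q$ with $f(P_i)\subseteq Q_i$. Suppose that every restriction $P_{i_1}\cap\dots\cap P_{i_s}\to Q_{i_1}\cap\dots\cap Q_{i_s}$, $s\ge1$, is a weak homotopy equivalence. Then so is $f$.
\end{theorem}

The \emph{Thom space} of a vector bundle over a finite complex is its disc bundle with the sphere bundle collapsed to a point.

\begin{theorem}[\cite{Thom}, see \cite{MS}]\label{thm:thom}
Let $\xi$ be a real vector bundle of rank $j\ge1$ over a finite complex, and let $x$ be the Thom class in degree $j$ of its Thom space. Then $x^2$ is the image of the Stiefel--Whitney class $w_j(\xi)$ under the Thom isomorphism. In particular, $x^2\ne0$ if $w_j(\xi)\ne0$.
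\end{theorem}

\section{The Topological Tool}\label{sec:tool}

An $n$-vertex complex other than a simplex lies in a sphere of dimension $n-2$, where its complement is its Alexander dual. A convex representation in lower dimension would desuspend that dual, at least stably. Steenrod squares limit how often this can be done. The argument is Thom's classical embedding criterion, applied to the union of the convex sets.

\begin{lemma}\label{lem:obstruction}
Let $X\neq\Delta^V$ be a complex on a set $V$ of $n$ vertices, and let $Y=X^\vee$. Suppose that $\Sq^iy\ne0$ for some $y\in\wt H^q(Y)$ and some $i\ge1$. Then
\[
 \rep(X)\ \ge\ n-2-(q-i).
\]
\end{lemma}

\begin{proof}
Let $X$ be the nerve of convex sets $C_v\subseteq\R^D$, $v\in V$. For each non-empty face $\sigma$ choose a point $p_\sigma\in\bigcap_{v\in\sigma}C_v$. Replacing $C_v$ by the convex hull of $\{p_\sigma:v\in\sigma\}$ does not change the nerve, so we may assume that every $C_v$ is a polytope.

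Let $U=\bigcup_vC_v$. We regard $U$ as a proper subpolyhedron of $S^D=\R^D\cup\{\infty\}$ and put $U'=S^D\setminus U$. By Theorem~\ref{thm:nerve}, $U\simeq|X|$.

The space $|X|$ is a subpolyhedron of $|\partial\Delta^V|\cong S^{n-2}$. By Observation~\ref{obs:dual}, its complement is homotopy equivalent to $|Y|$, which is non-empty because $\Sq^iy\neq0$. Theorem~\ref{thm:sw} now gives
\[
 \Sigma^{D+t}|Y|\ \simeq\ \Sigma^{n-2+t}U'
\]
for large $t$. Steenrod squares commute with suspension. Hence $y$ corresponds to a class $y'$ of degree $q+D-(n-2)$ on $U'$ with $\Sq^iy'\ne0$. Such a class has degree at least $i$, so $q+D-(n-2)\ge i$.
\end{proof}

The lemma is strongest when $i=q$, that is, when $y^2\neq0$.

\begin{definition}
An \emph{$(n,k)$-witness} is a complex $Y$ on $n$ vertices such that
\begin{itemize}
\item every facet of $Y$ omits at least $2$ and at most $k$ vertices; and
\item $x^2\ne0$ for some cohomology class $x$ of $Y$ of positive degree.
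\end{itemize}
\end{definition}

\begin{corollary}\label{cor:witness}
If $Y$ is an $(n,k)$-witness, then $X=Y^\vee$ has $n$ vertices, $h(X)\le k-1$ and $\rep(X)\ge n-2$.
\end{corollary}

\begin{proof}
By Observation~\ref{obs:dual}, every missing face of $X$ has between $2$ and $k$ elements. So all $n$ singletons are faces, and $h(X)\le k-1$. Apply Lemma~\ref{lem:obstruction} with $y=x$ and $i=q$.
\end{proof}

\section{Two Operations on Witnesses}\label{sec:ops}

\subsection{Duplicating vertices}

Let $Y$ be a complex on $V$, and let $\mu_v$ be a positive integer for each $v\in V$. Replace each vertex $v$ by $\mu_v$ copies. Define $Y^\mu$ by declaring a set of copies to be a face when the set of their originals is a face of $Y$.

\begin{lemma}\label{lem:duplicate}
The complex $Y^\mu$ has $\sum_v\mu_v$ vertices and is homotopy equivalent to $Y$. Its facets correspond bijectively to those of $Y$, and the facet corresponding to $F$ omits $\sum_{v\notin F}\mu_v$ vertices.
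\end{lemma}

\begin{proof}
A facet of $Y^\mu$ consists of all copies of the vertices of a facet of $Y$, which gives the counts. Let $\pi\colon Y^\mu\to Y$ send each copy to its original, and let $\iota\colon Y\to Y^\mu$ choose one copy of each vertex. Then $\pi\iota$ is the identity. For every face $\sigma$ of $Y^\mu$, the set $\sigma\cup\iota\pi(\sigma)$ is a face. So the straight-line homotopy joins $\iota\pi$ to the identity.
\end{proof}

\subsection{Taking joins}

\begin{lemma}\label{lem:join}
Let $Y$ be an $(n,k)$-witness, and let $X_r$ be the join of $r$ disjoint copies of $Y^\vee$. Then $X_r$ has $rn$ vertices, $h(X_r)\le k-1$ and $\rep(X_r)\ge r(n-2)$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Put $Y_r=X_r^\vee$. For $r\ge2$, let $V'$ be the vertex set of $X_{r-1}$ and $V$ that of the last copy. A subset of $V'\cup V$ is a non-face of $X_r$ exactly when one of its two parts is a non-face. Therefore
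\[
 Y_r=(Y_{r-1}*\Delta^{V})\ \cup\ (\Delta^{V'}*Y).
\]
These two subcomplexes are cones, and their intersection is $Y_{r-1}*Y$. Hence
\[
 Y_r\simeq\Sigma(Y_{r-1}*Y)\simeq\Sigma^2(Y_{r-1}\wedge Y).
\]
By induction, $Y_r\simeq\Sigma^{2r-2}(Y\wedge\dots\wedge Y)$, with $r$ factors.

Let $x$ be a class of degree $j\ge1$ on $Y$ with $x^2\ne0$. By the K\"unneth formula, the class $x\wedge\dots\wedge x$ of degree $rj$ has the non-zero square $x^2\wedge\dots\wedge x^2$. Suspending it gives a class $y$ of degree $rj+2r-2$ on $Y_r$ with $\Sq^{rj}y\ne0$. Lemma~\ref{lem:obstruction} yields $\rep(X_r)\ge rn-2-(2r-2)=r(n-2)$.
\end{proof}

\section{The Representability of Duals of Projective Planes}\label{sec:planes}

We use four known triangulations.

\begin{theorem}[\cite{KB,BK,Gaifullin}]\label{thm:planes}
For each $j\in\{1,2,4,8\}$ there is a combinatorial $2j$-manifold $P_j$ with $3j+3$ vertices and cohomology ring $\mathbb F_2[x]/(x^3)$, where $x$ has degree $j$.
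\end{theorem}

Here $P_1$ is the six-vertex real projective plane and $P_2$ is K\"uhnel's nine-vertex complex projective plane \cite{KB}. The complex $P_4$ is due to Brehm and K\"uhnel \cite{BK}, and $P_8$ to Gaifullin \cite{Gaifullin}. Every facet of $P_j$ has $2j+1$ vertices and so omits $j+2$ of them. Thus $P_j$ is a $(3j+3,\,j+2)$-witness.

\begin{lemma}\label{lem:family}
For $j\in\{1,2,4,8\}$ and integers $w\ge1$ and $t\ge0$, there is an $(n,k)$-witness with
\[
 n=(3j+3)w+t,\qquad k=(j+2)w+t,
\]
that has as many facets as $P_j$. These parameters satisfy $n-2k=(j-1)w-t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:duplicate} to $P_j$, taking $w+t$ copies of one vertex and $w$ copies of every other vertex.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:small}.} Put $k=d+1$. For (i), it suffices by Corollary~\ref{cor:witness} to find an $(n,k)$-witness with $n>2k$, for $k=4$ and for each $k\ge6$. We use Lemma~\ref{lem:family} with the following choices.
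\[
\begin{array}{ccccc}
\toprule
k & j & w & t & n-2k\\
\midrule
4 & 2 & 1 & 0 & 1\\
6,7,8 & 4 & 1 & k-6 & 9-k\\
9 & 2 & 2 & 1 & 1\\
10,\dots,15 & 8 & 1 & k-10 & 17-k\\
\ge16 & 2 & \lfloor k/4\rfloor & k-4w & w-t\\
\bottomrule
\end{array}
\]
The last column is always positive; in the final row, $t\le3<w$. The first row has $n=9$.

For (ii), take $(j,w,t)=(1,1,0)$ if $d=2$ and $(j,w,t)=(2,1,1)$ if $d=4$. This gives a $(6,3)$-witness and a $(10,5)$-witness. Both have more than two facets, so their duals have more than two missing faces. Corollary~\ref{cor:witness} completes the proof. \hfill$\square$

\begin{remark}
It is well known that $P_2$ is its own Alexander dual. So the counterexample for $d=3$ is K\"uhnel's triangulation itself. Its missing faces have four vertices, and its representability is at least $7$, whereas the conjectured bound is $\lfloor 27/4\rfloor=6$.
\end{remark}

\section{The Representability of Duals of Thom Spaces}\label{sec:thom}

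The witnesses of Lemma~\ref{lem:family} all have $n<3k$. We now construct witnesses with $n/k$ arbitrarily large.

Fix positive integers $r$ and $\ell$ with $m=r\ell\ge3$. Let $W=\{1,\dots,m\}$, and partition $W$ into $r$ \emph{blocks} of size $\ell$. Put
\[
 H=\Bigl\{v\in\R^W:\sum_iv_i=0\Bigr\}.
\]
The \emph{sign pattern} of a non-zero vector $v\in H$ is the pair $(\{i:v_i>0\},\{i:v_i<0\})$.

\subsection{A Small Complex of Sign Vectors}

A \emph{sign vector} is a pair $\eps=(A,B)$ of disjoint non-empty subsets of $W$. Its negative is $-\eps=(B,A)$. Let $\E$ be the set of sign vectors $(A,B)$ such that, in all blocks but at most one, each of $A$ and $B$ has at most one element. Then
\begin{equation}\label{eq:count}
 |\E|\le r\,3^{\ell}(\ell+1)^{2r}.
\end{equation}

Call $(A,B)$ and $(A',B')$ \emph{compatible} if
\[
 A\cap B'=B\cap A'=\emptyset\qquad\text{and}\qquad(A\cap A')\cup(B\cap B')\ne\emptyset .
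\]
Let $\wt L$ be the complex on $\E$ whose faces are the pairwise compatible subsets. Negation acts on $\wt L$. Put $S=\E/\pm$, and let $L$ be the complex on $S$ formed by the images of the faces of $\wt L$. Note that $|S|\ge2$.

\begin{observation}\label{obs:cover}
Each non-empty face of $L$ is the image of exactly two faces of $\wt L$, which are disjoint and are negatives of each other. Hence $|\wt L|\to|L|$ is a double covering.
\end{observation}

\begin{proof}
Compatible sign vectors $\eps$ and $\eps'$ have the same sign at some index. At that index $\eps$ and $-\eps'$ have opposite signs, so they are not compatible. Thus a face of $\wt L$ never contains both $\eps$ and $-\eps$, and it is determined by its image together with any one of its vertices.
\end{proof}

The next lemma says that $\wt L$, although small, is as large as a sphere in the sense of the Borsuk--Ulam theorem. The idea of recording one whole block and a few indices from each other block comes from \cite{AAK}.

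\begin{lemma}\label{lem:odd}
There is a continuous map $g\colon S^{m-2}\to|\wt L|$ with $g(-v)=-g(v)$.
\end{lemma}

\begin{proof}
Identify $S^{m-2}$ with $\{v\in H:\|v\|_\infty=1\}$. Since the coordinates of such a vector $v$ sum to zero, $\max_iv_i\ge1/m$ and $\min_iv_i\le-1/m$. A \emph{label} of $v$ is any pair $(A,B)$ obtained as follows.
\begin{itemize}
\item Choose a \emph{main block} that contains an index $i$ with $|v_i|=1$. Put into $A$ all indices of this block with $v_i\ge1/m$, and into $B$ all those with $v_i\le-1/m$.
\item In each other block, if the maximum of $v$ on the block is at least $1/m$, put one index attaining it into $A$. If the minimum is at most $-1/m$, put one index attaining it into $B$.
\end{itemize}
Both $A$ and $B$ are non-empty, so $(A,B)\in\E$. Also, $(B,A)$ is a label of $-v$.

Let $(A,B)$ and $(A',B')$ be labels of $v$ and $v'$, where $\|v-v'\|_\infty<1/m$. We show that they are compatible. An index in $A\cap B'$ or $B\cap A'$ would have $|v_i-v_i'|\ge2/m$, so both intersections are empty.

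By symmetry, suppose that the main block of $v$ contains an index at which $v$ equals $1$. The maximum of $v'$ on this block exceeds $1-1/m\ge1/m$. So $A'$ contains an index $i$ of this block that attains the maximum, whether or not the block is the main block of $v'$. Then $v_i>1-2/m\ge1/m$, and hence $i\in A\cap A'$.

Now take a centrally symmetric triangulation of the sphere whose simplices have $\ell_\infty$-diameter less than $1/m$. Choose a label for each of its vertices, giving opposite labels to opposite vertices. This defines a simplicial map to $\wt L$ that commutes with negation.
\end{proof}

\subsection{A Vector Bundle with Non-zero Top Class}

Let $T$ be a non-empty face of $L$, and let $\wt T$ be one of its two lifts. Define
\[
 A(T)=\bigcup_{(A,B)\in\wt T}A,\qquad B(T)=\bigcup_{(A,B)\in\wt T}B .
\]
These sets are disjoint and non-empty. The other lift interchanges them, and all our uses of them are symmetric.

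For a sign vector $\eps=(A,B)$, put $u_\eps=\mathbf 1_A/|A|-\mathbf 1_B/|B|\in H$. Extend $\eps\mapsto u_\eps$ linearly over the faces of $\wt L$. A point with support $\wt T$ is sent to a vector with sign pattern $(A(T),B(T))$, because compatible sign vectors never have opposite signs. In particular this vector is non-zero, and opposite points are sent to opposite vectors. Thus each $t\in|L|$ determines a line $\gamma_t\subset H$, which depends continuously on $t$.

Let $\gamma$ be the resulting line bundle over $|L|$. Let $\xi$ be the bundle with fibres $H/\gamma_t$; it has rank $m-2$.

\begin{lemma}\label{lem:sw}
$w_{m-2}(\xi)\ne0$.
\end{lemma}

\begin{proof}
Put $a=w_1(\gamma)$. The bundle $\gamma\oplus\xi$ is trivial, so the Whitney product formula gives $w(\xi)=(1+a)^{-1}$. Hence $w_{m-2}(\xi)=a^{m-2}$.

The sphere bundle of $\gamma$ is the double covering $|\wt L|\to|L|$. The map of Lemma~\ref{lem:odd} induces a map $\R P^{m-2}\to|L|$ that pulls this covering back to $S^{m-2}\to\R P^{m-2}$. So $a$ pulls back to the generator of $H^1(\R P^{m-2})$, whose $(m-2)$-th power is non-zero.
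\end{proof}

\subsection{A Simplicial Model of the Thom Space}

For a non-empty face $T$ of $L$, let
\[
 Y_T=\{\sigma\subseteq W:\ W\setminus\sigma\not\subseteq A(T)\ \text{ and }\ W\setminus\sigma\not\subseteq B(T)\}.
\]
This is a subcomplex of $\partial\Delta^W$. Put $Y_\emptyset=\Delta^W$. If $T\subseteq T'$, then $Y_{T'}\subseteq Y_T$. Therefore
\[
 Y=\{T\cup\sigma:\ T\in L,\ \sigma\in Y_T\}
\]
is a simplicial complex on the disjoint union of $S$ and $W$.

\begin{observation}\label{obs:facets}
The set $W$ is a facet of $Y$. Every other facet omits either one or two vertices of $W$.
\end{observation}

\begin{proof}
We have $W\in Y_T$ only for $T=\emptyset$, so $W$ is a facet. Any other facet has the form $T\cup\sigma$, where $T\ne\emptyset$ and $\sigma$ is a facet of $Y_T$. Then $W\setminus\sigma$ is minimal among the sets contained in neither $A(T)$ nor $B(T)$. It is therefore a single element outside $A(T)\cup B(T)$, or a pair with one element in each of the two sets.
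\end{proof}

\begin{lemma}\label{lem:model}
The space $|Y|$ is homotopy equivalent to the Thom space of $\xi$.
\end{lemma}

\begin{proof}
Realise $\Delta^W$ as the standard simplex in $\R^W$, and let $z$ be its barycentre. We first examine a single fibre.

\begin{claim}\label{claim:fibre}
Let $T\in L$ be non-empty, and let $v\in H$ have sign pattern $(A(T),B(T))$. Then $p\mapsto p-z+\R v$ is a homotopy equivalence from $|Y_T|$ to $(H/\R v)\setminus\{0\}$.
\end{claim}

\noindent\underline{Proof of Claim:} Write $A=A(T)$ and $B=B(T)$. Suppose that $p\in|Y_T|$ and $p=z+cv$. The zero coordinates of $p$ lie where $cv$ is negative. So $W\setminus\supp p$ is contained in $A$ or in $B$, contrary to the definition of $Y_T$. Thus the map avoids $0$.

The vectors of $H$ with sign pattern $(A,B)$ form a convex set. Moving $v$ along a segment in this set, and trivialising the quotients $H/\R v$ along the segment, changes our map by a homotopy. So we may assume that $v=u_{(A,B)}$.

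The line $z+\R v$ now meets $|\partial\Delta^W|$ in the two points
\[
 p_1=z-\tfrac{|A|}{m}\,v\qquad\text{and}\qquad p_2=z+\tfrac{|B|}{m}\,v .
\]
Their supports are $F_1=W\setminus A$ and $F_2=W\setminus B$. The faces of $Y_T$ are exactly the faces of $\partial\Delta^W$ that contain neither $F_1$ nor $F_2$. No face of $\partial\Delta^W$ contains both, because $F_1\cup F_2=W$. Hence the open stars of $F_1$ and $F_2$ in $\partial\Delta^W$ are disjoint, and $|Y_T|$ is the complement of their union.

The closed star of $F_i$ is a cone with apex $p_i$ whose base lies in $|Y_T|$. Pushing away from $p_1$ and $p_2$ in these two cones is a deformation retraction of $|\partial\Delta^W|\setminus\{p_1,p_2\}$ onto $|Y_T|$. Finally, both maps in
\[
 |\partial\Delta^W|\setminus\{p_1,p_2\}\ \xrightarrow{\ p\,\mapsto\,p-z\ }\ H\setminus\R v\ \longrightarrow\ (H/\R v)\setminus\{0\}
\]
are homotopy equivalences: the first by radial scaling, and the second because it is a projection along lines. \hfill$\blacksquare$

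\medskip
Consider the finite cell complex
\[
 E=\{(t,p):\ t\in|L|,\ p\in|Y_{\supp t}|\}\ =\ \bigcup_{\emptyset\ne T\in L}|\Delta^T|\times|Y_T| .
\]
By Claim~\ref{claim:fibre}, normalising the vector $p-z+\gamma_t$ defines a continuous map $\varphi$ from $E$ to the sphere bundle $S(\xi)$. This map commutes with the projections to $|L|$, and it is a homotopy equivalence on each fibre.

We show that $\varphi$ is a homotopy equivalence. For a non-empty face $T\in L$, let $O_T=\{t\in|L|:T\subseteq\supp t\}$ be its open star and $b_T$ its barycentre. The sets $O_T$ cover $|L|$, and every non-empty intersection of them is again of this form.

Move $t\in O_T$ along a straight line to $b_T$, keeping $p$ fixed. The support of $t$ is unchanged until the last moment, when it becomes $T$, and $Y_{\supp t}\subseteq Y_T$. So this is a deformation retraction of the part of $E$ over $O_T$ onto the fibre $\{b_T\}\times|Y_T|$. Since $O_T$ is contractible, the fibre of $S(\xi)$ over $b_T$ also includes by a homotopy equivalence into the part of $S(\xi)$ over $O_T$. Hence $\varphi$ is a homotopy equivalence over each $O_T$. By Theorem~\ref{thm:local} and Whitehead's theorem, $\varphi$ is a homotopy equivalence.

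Every point of $|Y|$ outside $|L|\cup|\Delta^W|$ can be written uniquely as $(1-\lambda)t+\lambda p$ with $(t,p)\in E$ and $0<\lambda<1$. Thus $|Y|$ is the double mapping cylinder of
\[
 |L|\longleftarrow E\longrightarrow|\Delta^W| .
\]
The Thom space of $\xi$ is the double mapping cylinder of $|L|\leftarrow S(\xi)\to\{\ast\}$. The identity of $|L|$, the map $\varphi$ and the constant map on $|\Delta^W|$ are homotopy equivalences that commute with the two diagrams. They therefore induce a homotopy equivalence of the double mapping cylinders \cite[Section~4.G]{Hatcher}.
\end{proof}

\begin{corollary}\label{cor:bigwitness}
For every integer $w\ge2$ there is an $(mw+|S|,\ 2w+|S|)$-witness.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:sw} and~\ref{lem:model} and Theorem~\ref{thm:thom}, $Y$ has a class of degree $m-2\ge1$ with non-zero square. Apply Lemma~\ref{lem:duplicate}, with $w$ copies of each vertex of $W$ and one copy of each vertex of $S$. By Observation~\ref{obs:facets}, one facet omits exactly $|S|\ge2$ vertices, and every other facet omits between $w$ and $2w+|S|$ vertices.
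\end{proof}

\subsection{Choosing the Parameters}

\noindent\textit{Proof of Theorem~\ref{thm:large}.} For large $d$, put
\[
 \ell=\Bigl\lfloor\frac{\ln d}{4\ln3}\Bigr\rfloor,\qquad
 r=\Bigl\lfloor\frac{\ln d}{8\ln(\ell+1)}\Bigr\rfloor,\qquad
 w=\Bigl\lfloor\frac d4\Bigr\rfloor .
\]
Each of $r$, $3^\ell$ and $(\ell+1)^{2r}$ is at most $d^{1/4}$. By \eqref{eq:count}, $|S|\le d^{3/4}\le d/2$, and so $2w+|S|\le d$. Corollary~\ref{cor:bigwitness} gives an $(n,d)$-witness with
\[
 n\ \ge\ r\ell w\ =\ \Omega\!\left(\frac{d\,\ln^2d}{\ln\ln d}\right).
\]
By Corollary~\ref{cor:witness}, its Alexander dual is the required complex. \hfill$\square$

\medskip
\noindent\textit{Proof of Corollary~\ref{cor:asymptotic}.} Suppose that an $(n,k)$-witness exists with $k\le d+1$. Lemma~\ref{lem:join} gives $R_d(N)\ge\lfloor N/n\rfloor(n-2)$, and hence $\rho_d\ge1-2/n$.

For $d=3$ and $d\ge5$, the witnesses in the proof of Theorem~\ref{thm:small}(i) have $n>2(d+1)$. So $\rho_d>d/(d+1)$, and $n=9$ gives $\rho_3\ge7/9$. The witnesses in the proof of Theorem~\ref{thm:large} give the asymptotic bound. \hfill$\square$

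\medskip
\noindent\textbf{Declaration of AI use:} The results and the text of this paper were produced by an AI system.

\end{document}
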